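# Reidemeister Volumes of Curves and the Failure of the Dehn–Lickorish Theorem for Demushkin Groups and $p$-adic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $G$ a Demushkin pro-$p$ group of rank at least four, such as the pro-$p$ completion of a hyperbolic surface group or the maximal pro-$p$ Galois group of a $p$-adic field containing the $p$-th roots of unity. Splittings of $G$ over $\mathbb Z_p$ play the role of simple closed curves. They give rise to Dehn twists and to a curve complex. We show that this complex has uncountably many connected components and that the Dehn twists are far from generating $\operatorname{Out}(G)$.

Both statements follow from the construction of a continuous surjection $\operatorname{Out}(G)\to\mathbb Z_p^{\mathbb N}$ and of an equivariant invariant of curves that is constant on connected components. The invariant is a volume on a determinant line, obtained by cutting along the curve. We also obtain the failure of the Dehn–Lickorish theorem for profinite surface groups.

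## 1 Introduction and summary

Much of the theory of mapping class groups rests on two facts about a closed oriented surface of genus at least two. Its mapping class group is generated by Dehn twists, and its curve complex is connected [FM]. The second fact, together with its refinement for cut systems [HT], is what allows one to define an invariant by cutting the surface and then to remove the dependence on the cuts.

Arithmetic topology regards a $p$-adic field as a closed surface. The groups on both sides of this analogy are *Demushkin groups*. For odd $p$, these are the pro-$p$ groups

$$G=\langle x_1,y_1,\dots,x_g,y_g\mid x_1^{q}[x_1,y_1]\cdots[x_g,y_g]\rangle, \tag{1.1}$$

where $q=0$ or $q\in\{p,p^2,\dots\}$ [Lab]. The case $q=0$ is the pro-$p$ completion of a surface group. The maximal pro-$p$ Galois group of a $p$-adic field containing $\mu_p$ is of this form with $q\ne0$.

Wilkes [Wil] studied the splittings of pro-$p$ surface groups over $\mathbb Z_p$ and assembled them into a pro-$p$ curve complex. Gropper [Gro] treated all the groups (1.1), with the aim of carrying the theory of mapping class groups over to $p$-adic fields. He regards a splitting over $\mathbb Z_p$ as a *curve*, joins two curves if they are compatible, and proves that the Dehn twist along a curve has infinite order in $\operatorname{Out}(G)$. Cutting along these curves is also the basis of the arithmetic field theories in [BG].

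This raises the problem of whether the two facts above survive. Do the Dehn twists topologically generate $\operatorname{Out}(G)$, at least after fixing the orientation? Is the curve complex connected? To our knowledge, neither question has been decided. We answer both in the negative.

**Theorem 3.1 (Main Theorem).** *Let $p$ be odd and let $G$ be a Demushkin group of rank at least four. There are a continuous surjective homomorphism and a map*

$$\Phi:\operatorname{Out}(G)\longrightarrow\mathbb Z_p^{\mathbb N},\qquad \tau:\{\text{curves of }G\}\longrightarrow\mathbb Z_p^{\mathbb N}$$

*such that $\tau(a)=\tau(b)$ for compatible curves $a,b$, and $\tau(\varphi a)=\tau(a)+\Phi(\varphi)$ for all $\varphi$ and $a$.*

Hence the curve complex has uncountably many components. Moreover, $\Phi$ kills every automorphism that preserves a curve, and in particular every Dehn twist. We deduce the following statement about the profinite completion $\widehat\pi_g$ of the fundamental group of the closed surface of genus $g$.

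**Theorem 3.4.** *For $g\ge2$ and odd $p$, the quotient of $\operatorname{Out}(\widehat\pi_g)$ by the closed normal subgroup generated by the Dehn twists surjects continuously onto $\mathbb Z_p^{\mathbb N}$.*

These results relate to earlier work as follows.

- *Determinants.* Roman'kov [Rom] proved that automorphism groups of non-abelian free pro-$p$ groups are not topologically finitely generated. Cha, Friedl and Kim [CFK] used Reidemeister torsion to construct abelian quotients of groups of homology cylinders. Our homomorphism belongs to this family of determinant invariants. Its new feature is that every curve trivializes it.
- *Classes in large genus.* Morita, Sakasai and Suzuki [MSS] found by computer a class in the abelianization of the symplectic derivation Lie algebra. Massuyeau and Sakasai [MS] turned it into a rational character of the group of homology cobordisms. This is the closest precedent we know for a character of a completed mapping class group that kills all Dehn twists. It concerns $q=0$ and does not address curve complexes.
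- *Lifting automorphisms.* The fundamental class classifies surjections from surface groups to a finite group after stabilization [Liv, DT]. Proposition 4.3 is a pro-$p$ statement of the same kind, in the tradition of the approximation arguments of Labute [Lab] and Wingberg [Win].

The strategy is the following. Let $U\subset G$ be open and normal, and let $w\in G/U$ have order $p$. A curve decomposes the cover $U$ into pieces. If $w$ permutes these pieces freely, the Mayer–Vietoris sequence identifies the determinants of the $\zeta$- and $\zeta^{-1}$-eigenspaces of $w$ on $H_1(U)$, where $\zeta$ is a primitive $p$-th root of unity. This identification does not change under further cutting (Proposition 2.4). In Section 4.1 we find elements $w$ that act freely for all curves at once and that no automorphism inverts. In Sections 4.2 and 5 we construct automorphisms that scale the two determinants differently.

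**Conventions.** Throughout, $p$ is odd and $G$ is a Demushkin group of rank $d=2g\ge4$. We make no claim for $p=2$. Subgroups of profinite groups are closed, and homomorphisms are continuous. The Frattini subgroup of $H$ is denoted by $\operatorname{Fr}(H)$. We put $k=\mathbb Q_p(\zeta)$ and write $\mu$ for the group of roots of unity in $k$. A *volume* on a one-dimensional $k$-vector space is a non-zero vector up to multiplication by $\mu$. In particular, the signs in the calculus of determinants play no role.

## 2 Volumes of curves

We begin with an auxiliary invariant of a curve that depends on the choice of a finite cover and of a deck transformation.

### 2.1 Conventions on Demushkin groups, trees and curves

**Demushkin groups.** We use the following standard facts. See [Ser, I.4.5] and [NSW, Chapter III] for the first two, and [For, MPQT] for the third.

**(D1)** The $\mathbb Z_p[[G]]$-module $\mathbb Z_p$ has a free resolution $P_\bullet$ with ranks $1,d,1$. Open subgroups $U$ are again Demushkin groups, so $H^2(U,\mathbb F_p)$ is one-dimensional. The corestriction $H^2(U,\mathbb F_p)\to H^2(G,\mathbb F_p)$ is bijective.

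**(D2)** There are a character $\chi:G\to1+p\mathbb Z_p$ and an isomorphism $\operatorname{inv}:H^2(G,I)\to\mathbb Q_p/\mathbb Z_p$, where $I=(\mathbb Q_p/\mathbb Z_p)(\chi)$. For every finite $p$-primary $G$-module $B$, the pairing
$$H^2(G,B)\times\operatorname{Hom}_G(B,I)\to H^2(G,I)$$
is perfect.

**(D3)** Let $J$ be the augmentation ideal of $\mathbb F_p[[G]]$ and let $V=G/\operatorname{Fr}(G)=J/J^2$. The graded algebra $\mathcal U=\bigoplus_n J^n/J^{n+1}$ is the quotient of the tensor algebra $T(V)$ by the single relation $\omega=\sum_i(x_iy_i-y_ix_i)$.

**Trees.** A *tree* $T$ consists of profinite $G$-sets $T^0$ and $T^1$ with finitely many orbits, and equivariant maps $d_0,d_1:T^1\to T^0$. We require that all edge stabilizers are isomorphic to $\mathbb Z_p$ and that

$$0\to\mathbb Z_p[[T^1]]\xrightarrow{\ d_1-d_0\ }\mathbb Z_p[[T^0]]\to\mathbb Z_p\to0 \tag{2.1}$$

is exact. The standard pro-$p$ tree of a proper finite graph of pro-$p$ groups with fundamental group $G$ and edge groups $\mathbb Z_p$ has these properties [Rib]. We identify trees that become equivariantly isomorphic after reversing some edge orbits. The group $\operatorname{Out}(G)$ acts on trees by twisting the $G$-action.

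A tree $S$ *refines* $T$ if $T$ is obtained by collapsing some edge orbits. Explicitly, this means that there are a $G$-invariant set $E\subset S^1$, an equivariant surjection $f:S^0\to T^0$ with $fd_0=fd_1$ on $E$, and an equivariant bijection $S^1\setminus E\to T^1$ compatible with $f$, $d_0$ and $d_1$.

**Curves.** A *curve* is a tree with one edge orbit in which no vertex is fixed by $G$. Every non-trivial proper amalgam $G=G_1\amalg_CG_2$ or HNN extension $G=\operatorname{HNN}(G_1,C,t)$ with $C\cong\mathbb Z_p$ gives a curve. For example, (1.1) exhibits $G$ as an amalgam over $\langle[x_g,y_g]\rangle$.

Two curves are *compatible* if they have a common refinement. The curves and the compatible pairs are the vertices and edges of the *curve complex*.

For $c\in C$, the *Dehn twist* is the identity on $G_1$. In the amalgam case it is conjugation by $c$ on $G_2$. In the HNN case, with $t^{-1}Ct\subset G_1$, it sends $t$ to $ct$. In both cases it preserves its curve.

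We call a subgroup $H\neq G$ *primitive* if $H/\operatorname{Fr}(H)\to V$ is injective. Its image is then a proper subspace of $V$.

**Lemma 2.1.** *The vertex stabilizers of a curve are primitive.*

*Proof.* Let $v$ run over representatives of the vertex orbits, and let $C$ be an edge stabilizer. The sequence (2.1) and Shapiro's lemma give an exact sequence with $\mathbb F_p$-coefficients

$$H^1(G)\to\bigoplus_vH^1(G_v)\to H^1(C)\to H^2(G)\to\bigoplus_vH^2(G_v).$$

Each $G_v$ lies in an open subgroup of index $p$. Restriction to that subgroup vanishes on $H^2(G)$, because corestriction is bijective and their composite is multiplication by $p$. So $H^1(C)\to H^2(G)$ is a surjection between one-dimensional spaces, hence bijective. It follows that the first map is surjective, which is dual to the claim. ∎

### 2.2 Definition of the volume

Fix an open normal subgroup $U$ and put $Q=G/U$.

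**Definition 2.2.** An element $w\in Q$ of order $p$ is *filling* if it lies in the image of no primitive subgroup of $G$.

Fix a filling element $w$. By Lemma 2.1, the group $\langle w\rangle$ acts freely on $U\backslash T^0$ and $U\backslash T^1$ whenever $T$ is a curve or refines one.

**Determinant lines.** A profinite $\mathbb Z_p[[G]]$-module $M$ is *of finite type* if all $H_i(U,M)$ are finitely generated over $\mathbb Z_p$. Let $H_i^\pm(M)$ be the $\zeta^{\pm1}$-eigenspace of $w$ on $H_i(U,M)\otimes k$, and put

$$\ell_w(M)=\bigotimes_{i=0}^2\Big(\det H_i^+(M)\otimes\det H_i^-(M)^{-1}\Big)^{\otimes(-1)^{i+1}}.$$

A short exact sequence $0\to M'\to M\to M''\to0$ gives an isomorphism $\ell_w(M)\cong\ell_w(M')\otimes\ell_w(M'')$ through the long exact homology sequence.

These isomorphisms are compatible, up to sign, with $3\times3$ diagrams of short exact sequences. Indeed, $H_*^\pm$ is the homology of an exact functor to complexes, namely an eigenspace of $(P_\bullet\otimes_{\mathbb Z_p[[U]]}M)\otimes k$. The determinant of complexes has this compatibility [KM].

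The spaces $H_0(U,\mathbb Q_p)$ and $H_2(U,\mathbb Q_p)$ have dimension at most one. Since $p$ is odd, $Q$ acts trivially on them. Therefore

$$\ell_w:=\ell_w(\mathbb Z_p)=\det H_1^+(\mathbb Z_p)\otimes\det H_1^-(\mathbb Z_p)^{-1}. \tag{2.2}$$

**Gradings.** A *grading* of $M$ is a decomposition $M=\bigoplus_{j\in\mathbb Z/p}M_j$ into $U$-submodules with $wM_j=M_{j+1}$. Let $R$ act on $H_i(U,M_j)\otimes k$ by $\zeta^{2j}$. Then $Rw=\zeta^2wR$, so $R$ maps $H_i^+(M)$ isomorphically to $H_i^-(M)$. Its determinants define a volume $\operatorname{vol}(M)$ on $\ell_w(M)$. For a short exact sequence of graded modules, $R$ commutes with the long exact sequence, so $\operatorname{vol}$ is multiplicative.

Suppose that $M=\mathbb Z_p[[X]]$ is of finite type, where $X$ is a profinite $G$-set with finitely many orbits and $\langle w\rangle$ acts freely on $U\backslash X$. Any function $\deg:U\backslash X\to\mathbb Z/p$ with $\deg(wx)=\deg(x)+1$ gives a grading. A different choice multiplies $R$ by a root of unity on the summand belonging to each $\langle w\rangle$-orbit. Hence the resulting volume $\operatorname{vol}(X)$ is independent of the choice.

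For a tree $T$, the module $\mathbb Z_p[[T^1]]$ is of finite type by Shapiro's lemma. By (2.1), so is $\mathbb Z_p[[T^0]]$.

**Definition 2.3.** Let $T$ be a curve or a refinement of a curve. Its *volume* $\operatorname{vol}_w(T)$ is the volume on $\ell_w$ that corresponds to $\operatorname{vol}(T^0)\otimes\operatorname{vol}(T^1)^{-1}$ under the isomorphism given by (2.1).

Reversing an edge orbit changes (2.1) by a sign on a direct summand and does not affect the volume.

### 2.3 Excision for volumes

**Proposition 2.4.** *If $S$ refines a curve $T$, then $\operatorname{vol}_w(S)=\operatorname{vol}_w(T)$. In particular, compatible curves have the same volume.*

*Proof.* Let $E$ and $f$ be as in the definition of refinement. Put $K_1=\mathbb Z_p[[E]]$ and $K_0=\ker(\mathbb Z_p[[S^0]]\to\mathbb Z_p[[T^0]])$. We have a commutative diagram with exact rows

$$\begin{array}{ccccccccc}
0&\to&K_1&\to&\mathbb Z_p[[S^1]]&\to&\mathbb Z_p[[T^1]]&\to&0\\
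&&\downarrow&&\downarrow&&\downarrow\\
0&\to&K_0&\to&\mathbb Z_p[[S^0]]&\to&\mathbb Z_p[[T^0]]&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&0&\to&\mathbb Z_p&=&\mathbb Z_p&\to&0 .
\end{array}$$

The middle and right columns are the sequences (2.1). By the snake lemma, $K_1\to K_0$ is an isomorphism.

Choose degree functions on $U\backslash T^0$ and $U\backslash T^1$. Pull the first back to $S^0$ along $f$, and to $E$ along $fd_0=fd_1$. Transport the second to $S^1\setminus E$. The first two rows are then exact sequences of graded modules, and the isomorphism $K_1\to K_0$ preserves the grading. Thus

$$\operatorname{vol}(S^i)=\operatorname{vol}(K_i)\otimes\operatorname{vol}(T^i)\qquad(i=0,1),$$

and $\operatorname{vol}(K_1)$ corresponds to $\operatorname{vol}(K_0)$. Compatibility with the $3\times3$ diagram gives the assertion. ∎

## 3 The main result

We now state the main result and draw its consequences. Its proof occupies Sections 4 and 5.

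### 3.1 The curve complex and the Dehn twists

**Theorem 3.1 (Main Theorem).** *There are a continuous surjective homomorphism $\Phi:\operatorname{Out}(G)\to\mathbb Z_p^{\mathbb N}$ and a map $\tau$ from the set of curves to $\mathbb Z_p^{\mathbb N}$ such that*

1. *$\tau(a)=\tau(b)$ whenever $a$ and $b$ are compatible;*
2. *$\tau(\varphi a)=\tau(a)+\Phi(\varphi)$ for every curve $a$ and every $\varphi\in\operatorname{Out}(G)$.*

**Corollary 3.2.**

1. *Every $\operatorname{Out}(G)$-orbit of curves meets at least $2^{\aleph_0}$ connected components of the curve complex.*
2. *The stabilizers of all connected components lie in $\ker\Phi$. In particular, the closed subgroup generated by all Dehn twists, or by all stabilizers of curves, is a normal subgroup whose quotient surjects onto $\mathbb Z_p^{\mathbb N}$.*

*This applies to the maximal pro-$p$ Galois group of every finite extension $K$ of $\mathbb Q_p(\mu_p)$.*

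*Proof.* The map $\tau$ is constant on components and surjective on each orbit, which gives (1). If $a$ and $\varphi a$ lie in the same component, then $\Phi(\varphi)=\tau(\varphi a)-\tau(a)=0$, which gives (2). The Galois group in question is a Demushkin group of rank $[K:\mathbb Q_p]+2\ge4$ [NSW, Chapter VII]. ∎

**Remark 3.3.** Neither conclusion can be repaired in the obvious ways.

- *Fixing the orientation does not help.* Let $N$ be the kernel of a homomorphism from $\operatorname{Out}(G)$ to a $p$-adic Lie group, for instance of the action on $H_2(G,\mathbb Z_p)$ or on $G^{\mathrm{ab}}$. Then $\mathbb Z_p^{\mathbb N}/\Phi(N)$ is finitely generated over $\mathbb Z_p$, so $\Phi(N)$ still has infinite rank.
- *Taking closures does not help.* Composing $\tau$ with a continuous surjection onto $\mathbb F_p$ gives a function that is constant on components. On each orbit $\operatorname{Out}(G)/\operatorname{Stab}(a)$, with its quotient topology, this function is continuous and surjective.

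We do not determine whether $\ker\Phi$ is generated by stabilizers of curves.

### 3.2 Profinite surface groups

Let $\Sigma$ be the closed oriented surface of genus $g\ge2$, and let $\pi$ be its fundamental group. We use the following theorem of Turaev [Tur]. Let $E\to F$ be a surjection of finite groups with kernel $K$, and let $\beta:\pi\to F$ be surjective. Then the number of lifts of $\beta$ to $E$ is

$$|K|\sum_\rho\Big(\frac{|K|}{\dim\rho}\Big)^{2g-2}\langle\beta^*\zeta_\rho,[\Sigma]\rangle. \tag{3.1}$$

The sum runs over the $F$-invariant classes of irreducible complex representations $\rho$ of $K$. The class $\zeta_\rho\in H^2(F,\mathbb C^\times)$ is the obstruction to extending $\rho$ to $E$.

**Theorem 3.4.** *The quotient of $\operatorname{Out}(\widehat\pi)$ by the closed normal subgroup generated by the Dehn twists of $\Sigma$ surjects continuously onto $\mathbb Z_p^{\mathbb N}$.*

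*Proof.* Let $\alpha:\widehat\pi\to G$ be the maximal pro-$p$ quotient. We claim that every $\varphi\in\operatorname{Aut}(G)$ acting trivially on $H^2(G,\mathbb Q_p/\mathbb Z_p)$ lifts to $\widehat\pi$.

For an open normal subgroup $N\subset\widehat\pi$, put $E=\widehat\pi/N$ and $F=G/\alpha(N)$. Let $\alpha_F,\beta_F:\pi\to F$ be induced by $\alpha$ and $\varphi\alpha$. These maps have the same pullback on $H^2(F,\mathbb C^\times)=H^2(F,\mathbb Q_p/\mathbb Z_p)$. By (3.1), they have equally many lifts to each subgroup of $E$ that surjects onto $F$. By induction over these subgroups, they have equally many surjective lifts to $E$.

Since $\alpha_F$ has a surjective lift, so does $\beta_F$. The inverse limit of these finite non-empty sets of lifts yields a surjective endomorphism of $\widehat\pi$ covering $\varphi$. It is an automorphism because finitely generated profinite groups are Hopfian. This proves the claim.

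By Remark 3.3, the image of $\operatorname{Out}(\widehat\pi)$ under $\Phi$ is a closed subgroup of $\mathbb Z_p^{\mathbb N}$ of infinite rank. It is therefore isomorphic to $\mathbb Z_p^{\mathbb N}$. The mapping class group of $\Sigma$ has finite abelianization [FM, Chapter 5], so it lies in the kernel. ∎

## 4 Filling elements and lifts of automorphisms

Two ingredients are still missing: a supply of filling elements, and a way of constructing automorphisms that does not refer to curves.

### 4.1 Filling elements that cannot be inverted

Let $D_n=\{x\in G: x-1\in J^n\}$ be the Zassenhaus filtration. It consists of open characteristic subgroups, and $D_2=\operatorname{Fr}(G)$. The group $L_n=D_n/D_{n+1}$ is elementary abelian and central in $G/D_{n+1}$.

The map $x\mapsto x-1$ identifies $L_n$ with a subspace of $\mathcal U_n$ that contains all Lie polynomials of degree $n$ in $V$. The action of $\operatorname{Aut}(G)$ on $\mathcal U$ factors through its image in the finite group $\operatorname{GL}(V)$.

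Let $W\subset V$ be a hyperplane and let $e_1\notin W$. Since $\omega$ is non-degenerate, we can choose a basis $e_2,\dots,e_d$ of $W$ with

$$\omega=e_1e_2-e_2e_1+\omega',\qquad\omega'\in W\otimes W .$$

The leading word $e_1e_2$ does not overlap with itself. By (D3) and the diamond lemma, the words not containing $e_1e_2$ form a basis of $\mathcal U$. In particular, $T(W)\to\mathcal U$ is injective. The same holds after extending scalars to $\overline{\mathbb F}_p$.

**Lemma 4.1.** *If $w\in L_n$ lies in $T^n(W)$ for no hyperplane $W\subset V$, then $w$ is filling in $G/D_{n+1}$.*

*Proof.* Suppose that $w$ is represented by an element $h$ of a primitive subgroup. This subgroup has generators $t_1,\dots,t_m$ whose images in $V$ are linearly independent and lie in a hyperplane $W$.

Write $h-1$ as a non-commutative power series in the elements $t_i-1$. Since $T(W)\to\mathcal U$ is injective, the lowest non-zero homogeneous term of this series has non-zero image in $\mathcal U$. That image is the leading term of $h-1$, which is $w$. Thus $w\in T^n(W)$, a contradiction. ∎

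**Proposition 4.2.** *For infinitely many $n$, there is an $\operatorname{Aut}(G)$-orbit $\Omega_n\subset L_n$ that consists of filling elements and satisfies $\Omega_n\cap\Omega_n^{-1}=\emptyset$.*

*Proof.* Put $N=|\operatorname{GL}(V)|$, and let $n$ run over the multiples of $N$. Consider the following subspaces of $L_n$:

- the subspaces $L_n\cap T^n(W)$, for hyperplanes $W$;
- the subspaces $\ker(\gamma+1)$, for $\gamma$ in the image of $\operatorname{Aut}(G)$ in $\operatorname{GL}(V)$.

Their number is bounded independently of $n$. We show that their codimensions tend to infinity.

For the first kind, use the basis $e_1,\dots,e_d$ above. All words in $e_1$ and $e_3$ belong to the basis of $\mathcal U$. Every word occurring in a Lie polynomial in $e_1,e_3$ of degree $n\ge2$ contains $e_1$. So the degree $n$ part of the free Lie algebra on $e_1,e_3$ embeds in $L_n$ and meets $T^n(W)$ trivially. Its dimension tends to infinity.

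For the second kind, choose $a$ such that $\gamma'=\gamma^{p^a}$ has order prime to $p$. Since $p$ is odd, $\ker(\gamma+1)\subset\ker(\gamma'+1)$. Choose two linearly independent eigenvectors of $\gamma'$ in $V\otimes\overline{\mathbb F}_p$. They lie in a hyperplane, so they generate a free subalgebra.

The Lie polynomials of bidegree $(N,n-N)$ in these two vectors lie in $L_n\otimes\overline{\mathbb F}_p$ and are fixed by $\gamma'$. Hence they meet $\ker(\gamma'+1)$ trivially. By Witt's formula, the dimension of this space tends to infinity.

For large $n$, the subspaces therefore do not cover $L_n$. Let $\Omega_n$ be the orbit of an element outside their union. It consists of filling elements by Lemma 4.1. It is disjoint from $\Omega_n^{-1}$ because no $\gamma$ inverts the chosen element. ∎

### 4.2 A lifting criterion

**Proposition 4.3.** *Let $M\subset\operatorname{Fr}(G)\cap\ker\chi$ be a normal subgroup of $G$, and let $\alpha:G\to\Gamma=G/M$ be the projection. Let $\beta:G\to\Gamma$ be a surjection such that $\chi\beta=\chi$ and*

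$$\beta^*=\alpha^*:H^2(\Gamma,I)\to H^2(G,I).$$

*Then $\beta=\alpha\varphi$ for some $\varphi\in\operatorname{Aut}(G)$.*

*Proof.* Let $M_0\subset M$ be normal in $G$ and of finite index in $M$. Put $E=G/M_0$ and $B=M/M_0$. We show by induction on $|B|$ that $\beta$ lifts to $E$.

For a normal subgroup $K$ of $E$ contained in $B$, let $K'$ be the subgroup generated by the elements $xyx^{-1}y^{-\chi(x)}$ with $x\in E$ and $y\in K$. It is normal in $E$. Since $\chi$ is trivial on $K$, we have $K'=1$ if and only if $K$ is abelian and $E$ acts on it through $\chi$.

(i) Suppose that $B'=1$, and let $\varepsilon\in H^2(\Gamma,B)$ be the class of the extension $E$. We have $\alpha^*\varepsilon=0$ because $\alpha$ lifts to $E$. Every homomorphism $f:B\to I$ is equivariant, and

$$f_*\beta^*\varepsilon=\beta^*f_*\varepsilon=\alpha^*f_*\varepsilon=0 .$$

By (D2), $\beta^*\varepsilon=0$. So $\beta$ lifts.

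(ii) Suppose that $B'\ne1$. Choose a normal subgroup $K\subset B$ of $E$ that is minimal subject to $K'\ne1$. Choose $K_0\subset K$ of index $p$ and normal in $E$. By minimality, $E$ acts on $K_0$ through $\chi$. Hence $K_0$ is central in $K$, and $K$ is abelian.

By induction, $\beta$ lifts to $E/K'$. Let $\beta_1:G\to E/K$ be the reduction of such a lift. It satisfies $\chi\beta_1=\chi$, and it is surjective because $B\subset\operatorname{Fr}(E)$.

Regard $K$ as a $G$-module through $\beta_1$. Then every equivariant map $K\to I$ kills $K'$. By (D2), the map $H^2(G,K)\to H^2(G,K/K')$ is bijective. It sends the obstruction to lifting $\beta_1$ to $E$ to the obstruction to lifting $\beta_1$ to $E/K'$, and the latter vanishes. Thus $\beta_1$, and hence $\beta$, lifts to $E$. This completes the induction.

For each $M_0$, the set of lifts is finite and non-empty. Passing to the inverse limit gives $\varphi:G\to G$ with $\alpha\varphi=\beta$. Since $M\subset\operatorname{Fr}(G)$, the map $\varphi$ is surjective, and hence an automorphism. ∎

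## 5 Construction of the homomorphism

Let $\mathcal N$ be an infinite set of positive integers for which Proposition 4.2 provides an orbit $\Omega_n$. Until Section 5.3, we fix $n\in\mathcal N$ and write

$$U=D_{n+1},\qquad Q=G/U,\qquad L=L_n,\qquad\Omega=\Omega_n .$$

### 5.1 Determinant characters

An automorphism $\varphi$ of $G$ acts on $H_1(U,k)$ and maps the eigenspaces of $w$ to those of $\varphi(w)$. It therefore acts, up to sign, on the line

$$\ell_n=\bigotimes_{w\in\Omega}\ell_w .$$

This defines a homomorphism $\Delta_n:\operatorname{Aut}(G)\to k^\times/\mu$. On the open subgroup of automorphisms that act trivially on $Q$, formula (2.2) gives

$$\Delta_n(\varphi)=\prod_{w\in\Omega}\frac{\det(\varphi\mid\ker(w-\zeta))}{\det(\varphi\mid\ker(w-\zeta^{-1}))}, \tag{5.1}$$

where the kernels are taken in $H_1(U,k)$.

Thus $\Delta_n$ is continuous. By compactness, it takes values in $\mathcal O_k^\times/\mu\cong\mathbb Z_p^{p-1}$. Inner automorphisms act on $H_1(U,k)$ through the finite group $Q$, so $\Delta_n$ descends to $\operatorname{Out}(G)$.

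For a curve $a$, put $\operatorname{vol}_n(a)=\bigotimes_{w\in\Omega}\operatorname{vol}_w(a)$. This is a volume on $\ell_n$. By transport of structure,

$$\operatorname{vol}_n(\varphi a)=\Delta_n(\varphi)\operatorname{vol}_n(a). \tag{5.2}$$

### 5.2 Automorphisms with non-trivial determinant

Fix $w_0\in\Omega$ and consider

$$u=\exp\big(p(w_0-w_0^{-1})\big)\in\mathbb Z_p[Q].$$

This is a central unit of augmentation $1$. The involution of $\mathbb Z_p[Q]$ that inverts group elements sends $u$ to $u^{-1}$.

**Lemma 5.1.** *There are $m\ge1$ and $\varphi_n\in\operatorname{Aut}(G)$ such that $\varphi_n$ acts trivially on $Q$ and acts on $H_1(U,\mathbb Q_p)$ as multiplication by $u^m$.*

*Proof.* Let $A=U/M$ be the maximal torsion-free abelian quotient of $U$, and let $\alpha:G\to\Gamma=G/M$ be the projection. We have $M\subset U\subset\operatorname{Fr}(G)$. We also have $M\subset\ker\chi$, because $1+p\mathbb Z_p$ is torsion-free.

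(i) Multiplication by $u$ is an automorphism of the $Q$-module $A$. Since $H^2(Q,A)$ is finite, some power of $u$ fixes the class of the extension $1\to A\to\Gamma\to Q\to1$. This power extends to an automorphism $\theta$ of $\Gamma$ that induces the identity on $Q$.

The character $\chi|_A$ is $Q$-invariant and $u$ has augmentation $1$, so $\chi\theta=\chi$ on $A$. The character $\chi\theta/\chi$ of $\Gamma$ then has finite image in a torsion-free group. Hence $\chi\theta=\chi$ on $\Gamma$.

(ii) Write $(-)^\vee$ for the Pontryagin dual, and consider the classes

$$\xi=\operatorname{inv}\circ\,\alpha^*\in H^2(\Gamma,I)^\vee,\qquad\xi_U=\operatorname{inv}\circ\operatorname{cor}_U^G\circ\,(\alpha|_U)^*\in H^2(A,I)^\vee .$$

The dual of restriction from $\Gamma$ to $A$ is $\theta$-equivariant and sends $\xi_U$ to $|Q|\,\xi$. We claim that $\theta$ fixes a non-zero multiple of $\xi_U$.

If $\chi\ne1$, choose $x\in A$ with $\chi(x)\ne1$. It acts on $H^2(A,I)$ both trivially and as multiplication by $\chi(x)$. So $\xi_U$ is torsion, and the claim holds.

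If $\chi=1$, then $H^2(A,I)^\vee=\Lambda^2A\subset A\otimes A$, and $\xi_U$ is $Q$-invariant. Invariance means that $(x\otimes1)\xi_U=(1\otimes x^{-1})\xi_U$ for all $x\in Q$. Therefore

$$(u\otimes u)\xi_U=(1\otimes uu^{-1})\xi_U=\xi_U ,$$

and the claim holds again.

(iii) By (ii), the $\theta$-orbit of $\xi$ lies in one coset of the torsion subgroup of $H^2(\Gamma,I)^\vee$. The group $H^2(\Gamma,I)[p]$ is a quotient of $H^2(\Gamma,\mathbb F_p)$, which is finite because $\Gamma$ is an extension of a finite group by $A$. So $H^2(\Gamma,I)^\vee$ is finitely generated over $\mathbb Z_p$, and its torsion subgroup is finite.

Hence some positive power $\theta^j$ fixes $\xi$. Proposition 4.3, applied to $\beta=\theta^j\alpha$, gives the required automorphism. ∎

**Lemma 5.2.** *We have $\Delta_n(\varphi_n)\ne1$, and $\Delta_{n'}(\varphi_n)=1$ for all $n'\in\mathcal N$ with $n'<n$.*

*Proof.* For $\lambda\in\operatorname{Hom}(L,\mathbb F_p)$, let $H_\lambda\subset H_1(U,k)$ be the subspace on which each $x\in L$ acts by $\zeta^{\lambda(x)}$.

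By (D1), $H_*(U,k)$ is the homology of a complex of free $k[Q]$-modules of ranks $1,d,1$. The group $L$ acts trivially on $H_0$ and $H_2$. Taking Euler characteristics of eigenspaces gives

$$\dim H_\lambda=(d-2)\,|Q|/|L|\qquad(\lambda\ne0).$$

On $H_\lambda$, the automorphism $\varphi_n$ is the scalar $\exp\big(mp(\zeta^{\lambda(w_0)}-\zeta^{-\lambda(w_0)})\big)$. Replacing $\lambda$ by $-\lambda$ inverts this scalar. So (5.1) yields

$$\log\Delta_n(\varphi_n)=2mp\,(d-2)\frac{|Q|}{|L|}\sum_{w\in\Omega}\ \sum_{\lambda(w)=1}\big(\zeta^{\lambda(w_0)}-\zeta^{-\lambda(w_0)}\big).$$

If $w_0\notin\langle w\rangle$, then $\lambda(w_0)$ is equidistributed in $\mathbb F_p$, and the inner sum vanishes. If $w_0=w^c$, the inner sum is $(|L|/p)(\zeta^c-\zeta^{-c})$. Hence

$$\log\Delta_n(\varphi_n)=2m(d-2)|Q|\sum_{c\in S}(\zeta^c-\zeta^{-c}),$$

where $S=\{c\in\mathbb F_p^\times:w_0=w^c\text{ for some }w\in\Omega\}$.

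We have $1\in S$, and $S\cap(-S)=\emptyset$ because $\Omega\cap\Omega^{-1}=\emptyset$. The elements $\zeta^c$ with $c\ne0$ are linearly independent over $\mathbb Q$. So the sum is non-zero, which proves the first assertion.

Now let $n'<n$ and put $U'=D_{n'+1}$. The automorphism $\varphi_n$ acts trivially on $G/U'$. The natural map $H_1(U,k)\to H_1(U',k)$ is surjective and equivariant. Since $w_0\in U'/U$, the element $u$ acts trivially on its target, and hence so does $\varphi_n$. Formula (5.1) gives $\Delta_{n'}(\varphi_n)=1$. ∎

### 5.3 Proof of the Main Theorem

Let $\Lambda$ be the image of

$$\Phi=(\Delta_n)_{n\in\mathcal N}:\operatorname{Out}(G)\longrightarrow\prod_{n\in\mathcal N}\mathcal O_k^\times/\mu .$$

It is a countably based torsion-free abelian pro-$p$ group, and hence a product of at most countably many copies of $\mathbb Z_p$ [RZ, Section 4.3]. By Lemma 5.2, the elements $\Phi(\varphi_n)$ are linearly independent over $\mathbb Z_p$. Thus $\Lambda\cong\mathbb Z_p^{\mathbb N}$.

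The group $\Lambda$ acts freely on the set of families consisting of one volume on each line $\ell_n$. Choose a base point in each $\Lambda$-orbit. For a curve $a$, let $\tau(a)\in\Lambda$ be the element that carries the base point of the relevant orbit to $(\operatorname{vol}_n(a))_{n\in\mathcal N}$.

Property (1) of Theorem 3.1 now follows from Proposition 2.4, and property (2) follows from (5.2). ∎
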